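\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\newtheorem{con}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\wV}{\widetilde{V}}
\newcommand{\hh}{\hat{h}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Chow}{Chow}

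\begin{document}

\title{Backward orbits of regular polynomial endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.-W. Zhang asked which subvarieties contain a Zariski dense set of iterated preimages of a point. We study this question for every regular polynomial endomorphism of $\A^N$ over a number field, for subvarieties of every dimension, and for a set of base points of density one. Such a subvariety is preperiodic, or one of its images is swept out by members of an invariant algebraic family. The second alternative cannot be omitted. For these base points we deduce Xie's dynamical Mordell-Lang conjecture for coherent backward orbits, for all curves, and for all subvarieties when there is no invariant family. The proof combines tame ramification at one prime with Mori's bend-and-break.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
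Throughout, $K\subseteq \Qb\subseteq\C$ is a number field and $N,d\geq 2$ are integers. We fix a \emph{regular polynomial endomorphism} $f$ of $\A^N_K$ of degree $d$, that is, a polynomial map which extends to an endomorphism
$$f:[x_0:\cdots:x_N]\mapsto [x_0^d:f_1(x_0,\dots,x_N):\cdots:f_N(x_0,\dots,x_N)]$$
of $\P^N_K$. Let $H=\{x_0=0\}$ be the hyperplane at infinity and let $f_\infty=f|_H$. We say that $f$ has \emph{good reduction} at a finite place $v$ if the $f_i$ have $v$-integral coefficients and $x_0,f_1,\dots,f_N$ have no common zero modulo $v$. The \emph{backward orbit} of a point $x$ is $O^-(x)=\bigcup_{n\geq 0}f^{-n}(x)$.

Our aim is to describe the algebraic relations satisfied by infinitely many points of $O^-(x)$, with no genericity assumption on $f$.

\subsubsection*{Zhang's question}
The following question is recorded in \cite{Xie18} for arbitrary finite endomorphisms. For multiplication by $d$ on a semiabelian variety, it is answered by the Mordell-Lang theorem for division points.

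\begin{que}[Zhang]\label{quezhang}
What can be said about an irreducible subvariety $V$ of positive dimension in which $V\cap O^-(x)$ is Zariski dense?
\end{que}

For a single branch of the backward orbit, Xie proposed an answer, again for arbitrary finite endomorphisms.

\begin{con}[{\cite[Conjecture 1.5]{Xie18}}]\label{conxie}
Let $(b_n)_{n\geq0}$ be a coherent backward orbit, i.e.\ $f(b_{n+1})=b_n$ for all $n$. An irreducible subvariety of positive dimension which contains a Zariski dense set of the $b_n$ is periodic.
\end{con}

Xie proved this for lifts of Frobenius on $\P^N_{\C_p}$ using perfectoid spaces; see \cite{Peng} for related work on restricted lifts. Recently Yang \cite{Yang} disproved the conjecture for an endomorphism of an abelian surface, and showed that on semiabelian varieties it holds up to a very sparse set of indices. So some exceptions must be allowed in any general answer.

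The points of a backward orbit have small canonical height, which ties Question \ref{quezhang} to the dynamical Manin-Mumford and Bogomolov problems. These are solved for split maps of $(\P^1)^N$ \cite{GNY,MSW}. For regular polynomial endomorphisms, Dujardin, Favre and Ruggiero \cite{DFR} treated plane curves with infinitely many preperiodic points, under a condition at infinity. Gauthier and Taflin \cite{GT} obtained uniform bounds for preperiodic points in all dimensions, for maps in a Zariski open set which depends on the degree of the subvariety. Backward orbits defined over abelian extensions are classified in \cite{JSX}. We know of no earlier result on Question \ref{quezhang} which applies to every regular polynomial endomorphism of $\A^N$ when $N\geq 3$.

\subsubsection*{The main theorem}
Our hypothesis on the base point concerns a single prime. Set
$$c=\lceil N\log_2d\rceil,\qquad \varepsilon=\frac1{2c+2}.$$

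\begin{defi}\label{defgood}
A point $x\in\A^N(K)$ has a \emph{good pole} at a finite place $v$ if the following conditions hold.
\begin{enumerate}
\item[(i)] The map $f$ has good reduction at $v$, and $v\nmid d$.
\item[(ii)] The point $x$ is not $v$-integral, so its reduction $\bar x$ lies in $H(k_v)$, where $k_v$ is the residue field.
\item[(iii)] There is an integer $M\geq 0$ with the following property. If $z\in H(\overline{k_v})$ and $f^k(z)\in O^-(\bar x)$, then the reduction of $f_\infty$ fails to be \'etale at $f^j(z)$ for at most $\varepsilon k+M$ indices $0\leq j<k$.
\end{enumerate}
\end{defi}

Having a good pole is preserved by finite extensions of $K$. Almost every point has one.

\begin{pro}\label{protypical}
There are a proper closed subset $E\subsetneq H$ and a finite set $S$ of places, depending only on $f$, such that $x$ has a good pole at every $v\notin S$ at which $\bar x$ lies in $H$ but not in the reduction of $E$. The points with a good pole have density one in $\A^N(K)$, ordered by height.
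\end{pro}

The exceptions to preperiodicity come from the following structure.

\begin{defi}
An \emph{invariant family} is an algebraic family $(W_b)_{b\in B}$ of pairwise distinct irreducible subvarieties of $\P^N$, whose general member is not contained in $H$, such that
\begin{enumerate}
\item[(i)] $B$ is irreducible, $\dim B\geq1$ and $\dim W_b\geq 1$;
\item[(ii)] there are $k\geq1$ and a dominant rational map $g:B\dashrightarrow B$ with $f^k(W_b)=W_{g(b)}$ for general $b$.
\end{enumerate}
\end{defi}

Examples are the fibers of a skew product, and the lines through the origin for a homogeneous map.

\begin{thm}\label{thmmain}
Let $f$ be any regular polynomial endomorphism of $\A^N_K$, and let $x\in\A^N(K)$ have a good pole. Let $V\subseteq\P^N_\C$ be an irreducible subvariety of positive dimension such that $V\cap O^-(x)$ is Zariski dense in $V$. Then at least one of the following holds.
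\begin{enumerate}
\item[(a)] $V$ is preperiodic.
\item[(b)] There are an invariant family $(W_b)_{b\in B}$, an irreducible subvariety $B'\subseteq B$ and an integer $m\geq 0$ such that $\dim W_b<\dim V$ and
$$f^m(V)=\overline{\textstyle\bigcup_{b\in B'}W_b}.$$
\end{enumerate}
In particular, $V$ is preperiodic if it is a curve, or if $f$ has no invariant family.
\end{thm}

The theorem gives the following cases of Conjecture \ref{conxie}.

\begin{cor}\label{cordml}
Let $(b_n)_{n\geq0}$ be a coherent backward orbit such that $b_0\in \A^N(K)$ has a good pole, and let $V\subseteq\P^N_\C$ be a closed subset. Assume that $\dim V\leq 1$ or that $f$ has no invariant family. Then $\{n\mid b_n\in V\}$ is the union of a finite set and finitely many infinite arithmetic progressions. If moreover $V$ is irreducible of positive dimension and contains a Zariski dense set of the $b_n$, then $V$ is periodic.
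\end{cor}

It also transfers Zariski density from the forward orbit to every infinite part of the backward orbit.

\begin{cor}\label{corgeneric}
Assume that no invariant family covers a Zariski dense subset of $\P^N$. If $x\in\A^N(K)$ has a good pole and a Zariski dense forward orbit, then every infinite subset of $O^-(x)$ is Zariski dense in $\P^N$.
\end{cor}

\begin{rem}
Theorem \ref{thmmain} does not settle Question \ref{quezhang} completely. It says nothing about base points without a good pole, such as integral points. In case (b) it does not determine $B'$. By taking $f$ homogeneous and $V$ a cone, one sees that this remaining problem is Question \ref{quezhang} for endomorphisms of $\P^{N-1}$ which need not be polynomial. In the appendix we give an example in which $x$ has a good pole and (a) fails.
\end{rem}

\subsubsection*{Overview of the proofs}
Let $\wV_m$ be the normalization of $f^m(V)$. There are three steps.

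First, the pole of $x$ forces ramification. If $f^n(b)=x$ and $m\leq n$, then the local field of $b$ is ramified over that of $f^m(b)$ with index at least a constant times $d^m$. In dimension one this is Kummer theory in a B\"ottcher coordinate, as in \cite{Ingram}. In higher dimension the critical points of $f_\infty$ create additional ramification, which is controlled by condition (iii) of Definition \ref{defgood}.

Second, we turn this ramification of local fields into ramification of varieties. By comparing local degrees on integral models, we find a divisor at infinity along which $\wV_0\to\wV_m$ has ramification index at least a constant times $d^m$.

Third, we use the geometry of $\wV_m$. The Riemann-Hurwitz formula shows that its canonical degree is negative and proportional to its degree. By the theorem of Miyaoka and Mori \cite{MM}, it is covered by rational curves whose degree is bounded independently of $m$. The map $f$ need not respect these curves. We show that it does respect the subvarieties spanned by chains of curves of bounded degree. These subvarieties have bounded degree, by the differentiation argument of Nadel and Campana \cite{Nadel,Campana}; see also \cite{EKL}. They form the family in (b), or they fill $f^m(V)$ and we are in case (a).

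\subsubsection*{The plan of the paper}
Section \ref{secpre} collects the facts we need on heights, rational curves and Chow varieties. Section \ref{secram} studies ramification along orbits near infinity and proves Proposition \ref{protypical}. Section \ref{secdiv} produces the ramified divisor, and Section \ref{seclim} the subvarieties whose images have bounded degree. Theorem \ref{thmmain} and its corollaries are proved in Section \ref{secproofs}. The appendix contains the example.

\section{Preliminary: heights, rational curves and cycles}\label{secpre}

\subsection{Canonical heights}
Let $\overline{\sO}(1)$ be $\sO_{\P^N}(1)$ with the canonical adelic metric of $f$ \cite{Zhang}. At a place $w$ we have
$$-\log\|x_0\|_w=G_w:=\lim_{n\to\infty}d^{-n}\log^+\|f^n\|_w\geq0\quad\text{on }\A^N.$$
At a place of good reduction, the metric is the one given by the standard model of $\P^N$. For a subvariety $Y$ of dimension $r$, put $\hh(Y)=\overline{\sO}(1)^{r+1}\cdot Y$, and extend $\hh$ linearly to cycles. For points we have $\hh(f(y))=d\,\hh(y)$. We use three facts.
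\begin{enumerate}
\item[(H1)] We have $\hh(Y)\geq0$. Equality holds if, for every $\eta>0$, the points of height at most $\eta$ are Zariski dense in $Y$ \cite[Theorems 1.10 and 2.4]{Zhang}.
\item[(H2)] There are only finitely many subvarieties over $K$ of bounded degree and height zero. This is Northcott's theorem for Chow forms, since $\hh(Y)$ differs from the height of the Chow form of $Y$ by $O(\deg Y)$.
\item[(H3)] If $Y\not\subseteq H$ is defined over $K$, then by \cite[Th\'eor\`eme 1.4]{CLT},
$$\hh(Y)=\hh(Y\cdot H)+\sum_wn_w\int_{Y_w^{\rm an}}G_w\,c_1(\overline{\sO}(1))_w^r,$$
where the $n_w>0$ are the usual weights. At a place of good reduction, the measure is a combination with positive coefficients of Dirac masses, one for each component of the special fiber of the normalized closure of $Y$.
\end{enumerate}
The next lemma uses the positivity of all the $G_w$, a feature of polynomial maps which is also exploited in \cite{DFR,GT}.

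\begin{lem}\label{lemheight}
Let $x\in \A^N(K)$. Let $V$ be a geometrically irreducible subvariety of $\P^N_K$ of dimension $r\geq1$ in which $V\cap O^-(x)$ is Zariski dense. Then $\hh(f^m(V))=0$ for all $m\geq0$. At every place $v$ of good reduction, the reduction of $V$ has no irreducible component contained in $H$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemheight}]
The points of $f^{-n}(x)$ have height $d^{-n}\hh(x)$, and each $f^{-n}(x)$ is finite. So (H1) gives the first assertion. All terms on the right side of (H3) are nonnegative, so they all vanish for $Y=V$. A component of the reduction contained in $H$ would give an atom at which $G_v>0$.
\end{proof}

\subsection{Rational curves}
We use bend-and-break in the following form.

\begin{thm}[{\cite{MM}, \cite[Theorem II.5.8]{Kollar}}]\label{thmmm}
Let $Y$ be a normal complex projective variety of dimension $r$ and let $L$ be an ample divisor on $Y$. Let $\Gamma$ be a smooth projective curve contained in the smooth locus of $Y$, with $K_Y\cdot\Gamma<0$. Then through every point of $\Gamma$ there is a rational curve of $L$-degree at most $2r\,(L\cdot\Gamma)/(-K_Y\cdot\Gamma)$.
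\end{thm}

\subsection{Limited subvarieties}
Borrowing a word from \cite{CH}, we call an irreducible subvariety $W\subseteq\P^N_\C$ \emph{limited} if the degrees of the reduced varieties $f^j(W)$, $j\geq0$, are bounded. Let $\sL(s,D)$ be the set of irreducible subvarieties $W$ of dimension $s$ with $\deg f^j(W)\leq D$ for all $j\geq0$.

\begin{lem}\label{lemchow}
The set $\sL(s,D)$ is a locally closed subset of a Chow variety, defined over $\Qb$. There is an integer $J$ such that every irreducible $W$ of dimension $s$ with $\deg f^j(W)\leq D$ for $0\leq j\leq J$ belongs to $\sL(s,D)$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemchow}]
Let $\Chow$ be the projective algebraic set of nonzero effective $s$-cycles of degree at most $D$. Write $|\gamma|$ for the support of $\gamma$. The set of pairs $(\gamma,\gamma')$ with $f^j(|\gamma|)\subseteq|\gamma'|$ is closed in $\Chow\times\Chow$. Its first projection $T_j$ is therefore closed. Since $f$ is finite, $T_j$ is the set of $\gamma$ with $\deg f^j(|\gamma|)\leq D$. The set $\sL(s,D)$ is the intersection of $\bigcap_jT_j$ with the open set of reduced irreducible cycles. By Noetherianity, $\bigcap_jT_j=\bigcap_{j\leq J}T_j$ for some $J$.
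\end{proof}

\section{Ramification near infinity}\label{secram}

\subsection{One step of an orbit}
Let $v\nmid d$ be a place of good reduction, and let $R\subseteq K$ be its valuation ring. The maps $f$ and $f_\infty$ extend to finite flat endomorphisms of $\P^N_R$ and $H_R$. Let $\sC\subseteq H_R$ be the closed set where $f_\infty$ is not \'etale.

Let $L\supseteq K$ be a complete discretely valued field with algebraically closed residue field, whose valuation ring $O$ contains $R$. The valuation is allowed to be trivial on $K$. Every finite extension of $L$ is totally ramified. The \emph{pole order} in $L$ of a nonintegral point $y=(y_1,\dots,y_N)\in\A^N(L)$ is the positive integer $-\min_i\ord_L(y_i)$.

\begin{lem}\label{lemstep}
Let $y\in\A^N(\overline L)$ be nonintegral, with $f(y)\in\A^N(L)$. Put $e=[L(y):L]$. Let $a$ be the pole order of $y$ in $L(y)$, and $a'$ that of $f(y)$ in $L$. Then $ea'=da$ and $e\leq d^N$. If the reduction $\bar y$ is not in $\sC$, then $e=d/\gcd(d,a')$.
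\end{lem}

\begin{proof}[Proof of Lemma \ref{lemstep}]
Good reduction gives $\|f(y)\|=\|y\|^d$, which is the equality $ea'=da$. We have $e\leq d^N$ because $f$ has degree $d^N$.

Assume that $\bar y\notin\sC$. Write the completed local ring of $\P^N_O$ at $f(\bar y)$ as $O[[s,u_1,\dots,u_{N-1}]]$, where $s$ is an equation of $H$. In the completed local ring at $\bar y$, the function $f^*s$ is a unit times the $d$-th power of an equation of $H$. By Hensel's lemma the unit is a $d$-th power. So $f^*s=t^d$ for an equation $t$ of $H$. As $f_\infty$ is \'etale at $\bar y$, this ring is $O[[t,f^*u_1,\dots,f^*u_{N-1}]]$. Hence $L(y)$ is generated by $t(y)$, which is a $d$-th root of an element of $L$ of valuation $a'$. Since units of $O$ are $d$-th powers and $O$ contains the $d$-th roots of unity, its degree is $d/\gcd(d,a')$.
\end{proof}

\subsection{Sequences of pole orders}
Fix $M\geq0$. A finite or infinite sequence $a_0,a_1,\dots$ of positive integers is a \emph{pole sequence} if
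\begin{enumerate}
\item[(P1)] each $e_j:=da_j/a_{j+1}$ is an integer, and $e_j\leq d^N$;
\item[(P2)] among any $k$ consecutive indices $j$, at most $\varepsilon k+M$ satisfy $e_j\neq d/\gcd(d,a_{j+1})$.
\end{enumerate}

\begin{lem}\label{lemseq}
\begin{enumerate}
\item[(i)] For a finite pole sequence $a_0,\dots,a_n$ and $0\leq m\leq n$, we have $a_m\leq a_n\,d^{(c+1)M}a_0$.
\item[(ii)] An infinite pole sequence is bounded, or satisfies $\liminf_m a_m^{1/m}\geq\sqrt2$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemseq}]
By (P1), the prime-to-$d$ part of $a_{j+1}$ divides $a_j$. So the prime-to-$d$ part of every $a_m$ divides $a_0$.

Let $\ell$ be a prime factor of $d$, and put $\alpha_j=\ord_\ell(a_j)$. Since $e_j\leq 2^c$, we always have $\alpha_{j+1}\geq\alpha_j-c$. If $e_j=d/\gcd(d,a_{j+1})$, then $\alpha_j=\max(\alpha_{j+1}-\ord_\ell(d),0)$. At such an index, $\alpha_j>0$ implies $\alpha_{j+1}\geq\alpha_j+1$. So if $\alpha_j>0$ for all $i\leq j<i+k$, then (P2) gives
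\begin{equation}\label{eqdrift}
\alpha_{i+k}\geq\alpha_i+k-(c+1)(\varepsilon k+M)=\alpha_i+\frac k2-(c+1)M.
\end{equation}

(i) Take $i=m$, and take the largest $k\leq n-m$ for which $\alpha_j>0$ on $m\leq j<m+k$. Then $\alpha_{m+k}$ is $0$ or $\alpha_n$. By \eqref{eqdrift}, $\alpha_m\leq\alpha_n+(c+1)M$. Multiplying over all $\ell\mid d$ gives the bound.

(ii) If $\alpha_i\leq(c+1)M$ for all $i$ and all $\ell\mid d$, the sequence is bounded. Suppose that $\alpha_i>(c+1)M$ for some $i$ and $\ell$. By induction on $k$, \eqref{eqdrift} gives $\alpha_{i+k}>k/2$ for all $k\geq0$. Thus $a_{i+k}\geq2^{k/2}$.
\end{proof}

\subsection{Proof of Proposition \ref{protypical}}
We need a uniform version of the weak dynamical Mordell-Lang theorem; compare \cite{BGT}.

\begin{lem}\label{lemsparse}
Let $W\subsetneq H_{\Qb}$ be closed and let $\eta>0$. There are a closed set $E\subsetneq H_{\Qb}$ with $f(E)\subseteq E$ and a constant $M_0$ such that
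$$\#\{0\leq j<k\mid f^j(z)\in W\}\leq\eta k+M_0\quad\text{whenever }f^k(z)\notin E.$$
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemsparse}]
We argue by induction on $\dim W$, the empty case being clear. We may assume that $W$ is irreducible. If $W$ is periodic, let $E$ be its cycle. Otherwise choose an integer $J\geq2/\eta$. Since $f$ is finite, the set $W'=\bigcup_{j=1}^JW\cap f^{-j}(W)$ has smaller dimension than $W$. Two visits of an orbit to $W\setminus W'$ are more than $J$ steps apart, so there are at most $\eta k/2+1$ of them. We conclude by applying the induction hypothesis to $W'$ and $\eta/2$.
\end{proof}

Apply Lemma \ref{lemsparse} to the critical set of $f_\infty$ with $\eta=\varepsilon/2$, and replace $E$ by the union of its conjugates over $K$. Choose an integer $M\geq\max(1,2M_0/\varepsilon)$. Let $S$ contain the archimedean places, the places of bad reduction and the divisors of $d$. Work over the ring of $S$-integers, and let $\sE$ be the closure of $E$. Then $f(\sE)\subseteq\sE$.

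Let $\Sigma$ be the closed set of points $z\in H$ such that $f_\infty$ is not \'etale at $f^j(z)$ for more than $\varepsilon M$ indices $0\leq j<M$. The generic fiber of the closed set $f^M(\Sigma)$ lies in $E$. After enlarging $S$, we therefore have $f^M(\Sigma)\subseteq\sE$. Let $v\notin S$ and $\bar x\in H(k_v)\setminus\sE$. Then $O^-(\bar x)$ is disjoint from $\sE$. Cutting an orbit segment of length $k$ into blocks of length $M$ and a remainder gives condition (iii) of Definition \ref{defgood}.

Put $q_v=\#k_v$. Since $\#\sE(k_v)=O(q_v^{N-2})$, the proportion of $\P^N(k_v)$ lying in $H\setminus\sE$ is at least $1/(2q_v)$ when $q_v$ is large. For a finite set $T$ of such places, the points of $\P^N(K)$ ordered by height are equidistributed in $\prod_{v\in T}\P^N(k_v)$, and those of $H(K)$ have density zero \cite{Schanuel,Peyre}. So the points without a good pole have upper density at most $\prod_{v\in T}(1-1/(2q_v))$. This tends to zero as $T$ grows, because $\sum_v1/q_v$ diverges.
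\qed

\section{A ramified divisor at infinity}\label{secdiv}

Let $x$ and $V$ be as in Theorem \ref{thmmain}, and put $r=\dim V$. Since $V$ has a dense set of algebraic points, it is defined over $\Qb$. Let $\wV_m$ be the normalization of $V_m:=f^m(V)$, and let $\pi_m:\wV_0\to\wV_m$ be the finite morphism induced by $f^m$.

A \emph{boundary divisor} is a prime divisor $F\subseteq\wV_0$ lying over $H$. There are finitely many. Let $a_m(F)$ be the multiplicity of $\pi_m(F)$ in the pullback of $H$ to $\wV_m$. Since $(f^m)^*H=d^mH$, the ramification index of $\pi_m$ along $F$ is
\begin{equation}\label{eqindex}
d^ma_0(F)/a_m(F).
\end{equation}
The aim of this section is the following result.

\begin{pro}\label{prodiv}
There is a boundary divisor $F$ such that the sequence $a_m(F)$, $m\geq 0$, is bounded.
\end{pro}

Enlarge $K$ so that $V$ and all boundary divisors are defined over $K$. Let $v$ and $M$ be given by Definition \ref{defgood}. In this section $L$ is the completion of the maximal unramified extension of $K_v$, and $O$ is its valuation ring. Fix an embedding $\Qb\subseteq\overline L$ over $K$.

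Let $\sV_m$ be the normalization of the closure of $(V_m)_L$ in $\P^N_O$. It is an excellent normal scheme, finite over $\P^N_O$, with generic fiber $(\wV_m)_L$. The map $\pi_m$ extends to a finite surjective morphism $\sV_0\to\sV_m$. By Lemma \ref{lemheight}, every prime divisor of $\sV_0$ lying over $H$ is the closure of a boundary divisor.

\subsection{Comparison of local degrees}

\begin{lem}\label{lemcompare}
Let $m\geq 1$, and let $b\in V(\overline L)\setminus H$ be a point whose reduction $\bar b$ lies in $H$. Assume that $V_m$ is normal at $f^m(b)$. Let $h$ be the number of indices $0\leq j<m$ with $f^j(\bar b)\in\sC$. Then there is a boundary divisor $F$ such that $\bar b$ lies in the closure of the image of $F$ in $\P^N_O$, and
$$[L(b):L(f^m(b))]\cdot a_m(F)\leq d^m\,d^{(N-1)h}\deg V.$$
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemcompare}]
Lift $b$ to a point $\tilde b\in\sV_0(\overline L)$, and let $\beta$ be its specialization. Put
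$$A=\widehat{\sO}_{\sV_0,\beta},\qquad B=\widehat{\sO}_{\sV_m,\pi_m(\beta)}.$$
By excellence these are normal domains, of dimension $r+1$. The map $B\to A$ is finite, hence injective. Let $\delta=[\Frac A:\Frac B]$.

\smallskip
\emph{Step 1: a lower bound for $\delta$.} Evaluation at $\tilde b$ is a homomorphism $A\to\overline L$. It sends $B$ into $L(f^m(b))$, because $V_m$ is normal at $f^m(b)$. Take a standard affine chart of $\P^N_O$ containing $\bar b$. Some $O$-linear combination $\theta\in A$ of its coordinates evaluates to a generator of $L(b)$ over $L$. As $B$ is normal, $\theta$ is a root of a monic polynomial over $B$ of degree at most $\delta$. Hence
\begin{equation}\label{eqlower}
[L(b):L(f^m(b))]\leq\delta.
\end{equation}

\emph{Step 2: computing $\delta$ along $H$.} Let $t\in A$ and $s\in B$ be local equations of $H$. In $A$, the element $s$ is a unit times $t^{d^m}$. Choose a height one prime $Q\subseteq B$ containing $s$. The primes $P\subseteq A$ above $Q$ have height one and contain $t$. Pick one of them. Its contraction to $\sO_{\sV_0,\beta}$ has height one by flatness, so it defines a boundary divisor $F$ whose closure contains $\beta$. Then $Q$ lies over the generic point of $\pi_m(F)$. The closure of $\pi_m(F)$ has reduced completed local rings, again by excellence. Thus $\ord_Q(s)=a_m(F)$.

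For each $P$ above $Q$, let $e_P$ be the ramification index and let $f_P=[\kappa(P):\kappa(Q)]$ be the residue degree. We have $\delta=\sum e_Pf_P$ and $e_P\ord_Q(s)=d^m\ord_P(t)$. Therefore
\begin{equation}\label{eqfund}
\delta\cdot a_m(F)=d^m\sum_{P\mid Q}\ord_P(t)f_P.
\end{equation}

\emph{Step 3: bounding the residue degrees.} Let $D$ and $D'$ be the completed local rings of $H_O$ at $\bar b$ and $f^m(\bar b)$. The local degree of $f_\infty$ is $1$ off $\sC$, and at most $d^{N-1}$ on $\sC$. So $D$ is a free $D'$-module of rank at most $d^{(N-1)h}$. Let $D_P$ be the image of $D$ in $A/P$. The image of $D'$ lies in $B/Q$, so the compositum of $\kappa(Q)$ and $D_P$ has degree at most $d^{(N-1)h}$ over $\kappa(Q)$. It follows that
\begin{equation}\label{eqres}
f_P\leq d^{(N-1)h}\,[\kappa(P):\Frac D_P].
\end{equation}

By Lemma \ref{lemheight}, the reduction of $V$ meets $H$ in dimension $r-1$. The residue field of $O$ is infinite, so there are linear forms $l_1,\dots,l_r$ over $O$ such that $x_0,l_1,\dots,l_r$ have no common zero on the reduction of $V$. They define a finite morphism $\lambda:\sV_0\to\P^r_O$ of degree $\deg V$. Let $A_0$ be the completed local ring of $\P^r_O$ at $\lambda(\beta)$, and let $P_0\subseteq A_0$ be the prime defined by $x_0=0$. Then $A$ is finite over $A_0$ of degree at most $\deg V$. Each $P$ lies above $P_0$, with ramification index $\ord_P(t)$. The linear projection $[x_0:l_1:\cdots:l_r]$ is defined at $\bar b$, so the image of $A_0$ in $A/P$ is contained in $D_P$. Hence
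\begin{equation}\label{eqdeg}
\sum_{P\mid Q}\ord_P(t)\,[\kappa(P):\Frac D_P]\leq\sum_{P\mid P_0}\ord_P(t)\,[\kappa(P):\kappa(P_0)]\leq\deg V.
\end{equation}
The lemma follows from \eqref{eqlower}, \eqref{eqfund}, \eqref{eqres} and \eqref{eqdeg}.
\end{proof}

\subsection{Proof of Proposition \ref{prodiv}}
Fix $m\geq 1$. Since $O^-(x)\cap V$ is dense in $V$ and $r\geq1$, there is $b\in V$ such that $f^n(b)=x$ for some $n\geq m$, and $V_m$ is normal at $f^m(b)$. All the points $f^j(b)$ are nonintegral.

For $0\leq j\leq n$, let $a_j$ be the pole order of $f^j(b)$ in $L(f^j(b))$. By Lemma \ref{lemstep} and Definition \ref{defgood}, this is a pole sequence. Its last term is the pole order of $x$ in $L$. So $C:=a_nd^{(c+1)M}$ does not depend on $b$ or $m$. Lemma \ref{lemseq}(i) gives
$$[L(b):L(f^m(b))]=d^ma_0/a_m\geq d^m/C.$$
In Lemma \ref{lemcompare} we have $h\leq\varepsilon m+M$. We obtain a boundary divisor $F$ with
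\begin{equation}\label{equpper}
a_m(F)\leq C\,d^{(N-1)(\varepsilon m+M)}\deg V.
\end{equation}
Write $f^j(F)$ for the image of $F$ in $V_j$. Its closure contains $f^j(\bar b)$, so $f^j(F)\subseteq\sC$ implies $f^j(\bar b)\in\sC$. Thus $F$ has the following property.
\begin{enumerate}
\item[$(*_m)$] Among any $k$ consecutive indices $j<m$, at most $\varepsilon k+M$ satisfy $f^j(F)\subseteq\sC$.
\end{enumerate}

There are only finitely many boundary divisors. So one of them, $F$, satisfies \eqref{equpper} and $(*_m)$ for infinitely many $m$. It then satisfies $(*_m)$ for all $m$.

We claim that $(a_j(F))_{j\geq0}$ is a pole sequence. Complete the function fields of $V_{j+1}$ and $V_j$ along $\pi_{j+1}(F)$ and $\pi_j(F)$, and pass to the completions of their maximal unramified extensions. This gives fields $L'\subseteq L''$, and $L''$ is generated over $L'$ by the generic point $y$ of $V_j$. The pole orders of $y$ in $L''$ and of $f(y)$ in $L'$ are $a_j(F)$ and $a_{j+1}(F)$. The reduction of $y$ is a geometric generic point of $f^j(F)$. So Lemma \ref{lemstep}, applied over $L'$, gives (P1), and together with $(*_m)$ it gives (P2).

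Finally, $d^{(N-1)\varepsilon}\leq2^{c\varepsilon}<\sqrt2$. So \eqref{equpper} excludes the second case of Lemma \ref{lemseq}(ii), and $(a_j(F))$ is bounded.
\qed

\section{Construction of limited subvarieties}\label{seclim}

We keep the notation $V$, $V_m$, $\wV_m$ and $\pi_m$, and now work over $\C$. A \emph{$\Delta$-curve} is an irreducible curve in $\P^N$ of degree at most $\Delta$.

\subsection{Curves of bounded degree}

\begin{lem}\label{lemcurves}
There is $\Delta$ such that, for all large $m$, rational $\Delta$-curves contained in $V_m$ cover a dense open subset of $V_m$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemcurves}]
Let $L_m$ be the pullback of $\sO(1)$ to $\wV_m$, and let $K_m$ be a canonical Weil divisor of $\wV_m$. We have $\pi_m^*L_m=d^mL_0$ and $K_0\sim\pi_m^*K_m+R_m$, where $R_m\geq0$ is the ramification divisor. The projection formula gives
$$\frac{-K_m\cdot L_m^{r-1}}{L_m^r}=\frac{(R_m-K_0)\cdot L_0^{r-1}}{d^m\,L_0^r}.$$
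By Proposition \ref{prodiv} and \eqref{eqindex}, a fixed prime divisor has coefficient at least $\gamma d^m-1$ in $R_m$, for some $\gamma>0$. So the right side is at least a constant $\gamma'>0$ for all large $m$.

Let $\Gamma$ be a general complete intersection of $r-1$ members of a very ample multiple of $L_m$. It is a smooth curve in the smooth locus of the normal variety $\wV_m$, and $-K_m\cdot\Gamma\geq\gamma'\,L_m\cdot\Gamma$. Such curves cover a dense open set. By Theorem \ref{thmmm}, we can take $\Delta=\lceil 2r/\gamma'\rceil$.
\end{proof}

\subsection{Subvarieties spanned by chains of curves}
Let $k\subseteq\C$ be a countable algebraically closed field, and let $W$ be an irreducible variety defined over $k$. A point of $W(\C)$ is \emph{$k$-generic} if it lies on no proper subvariety of $W$ defined over $k$. The group $\Aut(\C/k)$ is transitive on such points.

\begin{defi}
Let $Y\subseteq\P^N$ be an irreducible variety defined over $\Qb$, and let $\Delta\geq 1$ be an integer. An irreducible subvariety $W\subseteq Y_\C$, defined over $k$, is \emph{$\Delta$-closed} in $Y$ if
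\begin{enumerate}
\item[(i)] $W$ lies in no proper subvariety of $Y$ defined over $\Qb$;
\item[(ii)] $W$ contains every $\Delta$-curve of $Y$ through a $k$-generic point of $W$.
\end{enumerate}
We denote by $s_\Delta(Y)$ the least dimension of a $\Delta$-closed subvariety.
\end{defi}

By transitivity, it suffices to check (ii) at one $k$-generic point, and the choice of $k$ does not matter. The variety $Y$ is itself $\Delta$-closed, and $s_\Delta(Y)$ is nondecreasing in $\Delta$. If $\Delta$-curves of $Y$ cover a dense open subset, then $s_\Delta(Y)\geq1$.

The next lemma is a form of the product theorem of Nadel and Campana \cite{Nadel,Campana}. We prove it in full, since our varieties may be arbitrarily singular.

\begin{lem}\label{lemnadel}
If $W$ is $\Delta$-closed in $Y$, of dimension $s=s_\Delta(Y)\geq 1$, then $\deg W\leq(s\Delta)^s$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemnadel}]
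Let $W$ be defined over $k$. Choose a $k$-generic point $y_0\in W$, and let $k_0$ be the algebraic closure of $k(y_0)$.

\smallskip
\emph{Step 1: a short chain.} We construct $k$-generic points $y_0,y_1,\dots$ of $W$. Let $Z_i\subseteq W$ be the smallest subvariety over $k_0$ containing $y_i$. Suppose that some $\Delta$-curve $\Gamma\subseteq Y$ through $y_i$ is not contained in $Z_i$. It is contained in $W$. Let $y_{i+1}\in\Gamma$ be generic over a countable algebraically closed field which contains $k_0$ and over which $\Gamma$ is defined. Every subvariety over $k_0$ containing $y_{i+1}$ contains $\Gamma$, and hence $y_i$. So $y_{i+1}$ is $k$-generic in $W$, and $Z_i\subsetneq Z_{i+1}$.

The process stops at some $n\leq s$. Then $Z_n$ is $\Delta$-closed: it contains all $\Delta$-curves of $Y$ through $y_n$, and it contains $y_0$, which is $\Qb$-generic in $Y$. By minimality $Z_n=W$. Thus $y_n$ is $k_0$-generic in $W$.

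\smallskip
\emph{Step 2: multiplicities along the chain.} Let $\Lambda_j$ be the degree $j$ part of the homogeneous coordinate ring of $W$ over $k$. Dividing by the $j$-th power of a coordinate, we view it as a subspace of $k(W)$. We claim that for every nonzero $\sigma\in\Lambda_j\otimes_k\C$, and any $k$-generic points $y,y'$ lying on a common $\Delta$-curve $\Gamma\subseteq W$,
\begin{equation}\label{eqmult}
\mult_{y}\sigma-\mult_{y'}\sigma\leq j\Delta.
\end{equation}

Let $z_1,\dots,z_s$ be a transcendence basis of $k(W)$. It gives local coordinates at every $k$-generic point. A $k$-derivation $\partial$ of $\C$ acts on $k(W)\otimes_k\C$ through the second factor. It preserves $\Lambda_j\otimes_k\C$ and commutes with the partial derivatives $D_l$ with respect to the $z_l$. For $g\in k(W)\otimes_k\C$ and a $k$-generic point $p$, the chain rule reads
\begin{equation}\label{eqchain}
\partial(g(p))=(\partial g)(p)+\sum_l(D_lg)(p)\,\partial(z_l(p)).
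\end{equation}
Let $\mu=\mult_p\sigma$. Applying \eqref{eqchain} to the partial derivatives of $\sigma$ of order at most $\mu-2$ shows that $\mult_p(\partial\sigma)\geq\mu-1$ for every $\partial$. If $\mu\geq1$, there is a partial derivative $g$ of $\sigma$ of order $\mu-1$ with $g(p)=0$ and $(D_lg)(p)\neq0$ for some $l$. The numbers $z_l(p)$ are algebraically independent over $k$, so we can choose $\partial$ for which the sum in \eqref{eqchain} is nonzero. Then $(\partial g)(p)\neq0$, and $\mult_p(\partial\sigma)=\mu-1$.

Applying $\mult_{y'}\sigma$ suitable derivations, we obtain $\sigma'\in\Lambda_j\otimes_k\C$ with $\sigma'(y')\neq0$ and $\mult_y\sigma'\geq\mult_y\sigma-\mult_{y'}\sigma$. The form $\sigma'$ has degree $j$ and does not vanish on $\Gamma$. B\'ezout's theorem gives \eqref{eqmult}.

\smallskip
\emph{Step 3: conclusion.} The $\sigma$ with $\mult_{y_0}\sigma>nj\Delta$ form a subspace of $\Lambda_j\otimes_k\C$ defined over $k_0$. By \eqref{eqmult} they all vanish at $y_n$. Since $y_n$ is $k_0$-generic, this subspace is zero. Hence $\dim\Lambda_j\leq\binom{nj\Delta+s}{s}$ for all $j$. Letting $j\to\infty$ gives $\deg W\leq(n\Delta)^s\leq(s\Delta)^s$.
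\end{proof}

\begin{lem}\label{lempull}
Let $W'$ be $d\Delta$-closed in $f(Y)$. Let $W$ be an irreducible component of $Y\cap f^{-1}(W')$ with $f(W)=W'$. Then $W$ is $\Delta$-closed in $Y$, and $\dim W=\dim W'$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lempull}]
The equality of dimensions and condition (i) hold because $f$ is finite and defined over $\Qb$. Let $W'$ be defined over $k$, and let $\Gamma\subseteq Y$ be a $\Delta$-curve through a $k$-generic point $y$ of $W$. Then $f(\Gamma)$ is a $d\Delta$-curve through a $k$-generic point of $W'$. So $\Gamma\subseteq Y\cap f^{-1}(W')$. The only component of this set containing $y$ is $W$, hence $\Gamma\subseteq W$.
\end{proof}

\subsection{Bounding the degree along the whole orbit}

\begin{pro}\label{prolimited}
There is a limited subvariety $W\subseteq V_\C$ of positive dimension which lies in no proper subvariety of $V$ defined over $\Qb$.
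\end{pro}

\begin{proof}[Proof of Proposition \ref{prolimited}]
Let $s$ be the largest integer for which there exist $\Delta$ and $m_0$ with
$$s_\Delta(V_m)\geq s\quad\text{for all }m\geq m_0.$$
By Lemma \ref{lemcurves} we have $1\leq s\leq r$. Fix such $\Delta$ and $m_0$, put $D=(s\Delta)^s$, and let $J$ be given by Lemma \ref{lemchow} for $s$ and $D$.

By the maximality of $s$, there is $m\geq m_0$ with $s_{d^J\Delta}(V_{m+J})\leq s$, and then equality holds. Choose a $d^J\Delta$-closed subvariety of $V_{m+J}$ of dimension $s$, and pull it back $J$ times using Lemma \ref{lempull}. We obtain $W_1\subseteq V_m$ such that, for $0\leq j\leq J$, the variety $f^j(W_1)$ has dimension $s$ and is $\Delta$-closed in $V_{m+j}$. Since $s_\Delta(V_{m+j})\geq s$, it has the least possible dimension. Lemma \ref{lemnadel} gives $\deg f^j(W_1)\leq D$ for $0\leq j\leq J$. By the choice of $J$, the variety $W_1$ is limited.

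Any irreducible $W\subseteq V$ with $f^m(W)=W_1$ has the required properties.
\end{proof}

\section{Subvarieties meeting a backward orbit}\label{secproofs}

\subsection{Proof of Theorem \ref{thmmain}}
Let $W$ be given by Proposition \ref{prolimited}, and put $s=\dim W$.

If $s=r$, then $W=V$. The varieties $V_m$ have bounded degree, are defined over one number field, and have height zero by Lemma \ref{lemheight}. By (H2) there are finitely many of them, so (a) holds.

Assume that $s<r$. Choose $D$ with $W\in\sL:=\sL(s,D)$. The map $\phi:\sL\to\sL$, $Z\mapsto f(Z)$, has finite fibers. Its graph is closed and defined over $\Qb$. As the characteristic is zero, the restriction of $\phi$ to any irreducible subvariety defined over $\Qb$ is a morphism on a dense open subset defined over $\Qb$.

Let $B^*$ be the smallest closed subset of $\sL$ defined over $\Qb$ which contains all the $\phi^j(W)$. In each component of $B^*$, the points $\phi^j(W)$ are dense for the $\Qb$-Zariski topology. So $\phi$ induces a rational map from each component into $B^*$. Since its fibers are finite, it maps each component of maximal dimension dominantly to another such component. Hence one of these components, $B$, is mapped dominantly to itself by some iterate $\phi^k$.

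Choose $m$ with $\phi^m(W)\in B$, and let $B'\subseteq B$ be the smallest subvariety over $\Qb$ containing this point. All members of $B'$ are contained in $V_m$, because this is a closed condition defined over $\Qb$. The closure of their union is defined over $\Qb$ and contains $f^m(W)$. By the choice of $W$, it equals $V_m$. As $s<r$, we have $\dim B\geq\dim B'\geq1$. Also $f^m(W)\not\subseteq H$. So $B$ is an invariant family and (b) holds.
\qed

\subsection{Proof of Corollary \ref{cordml}}
First let $V$ be irreducible of positive dimension, with a dense set of the $b_n$. By Theorem \ref{thmmain} it is preperiodic. Let $Z$ be the union of the periodic varieties among the $f^m(V)$. For fixed $j$ there are arbitrarily large $n$ with $b_n\in V$, and then $b_j\in f^{n-j}(V)\subseteq Z$. So $Z$ contains every $b_j$, and hence contains $V$. Since $\dim V=\dim Z$, the variety $V$ is a component of $Z$, and it is periodic.

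Now let $V$ be any closed set as in the corollary. The closure $Y$ of $\{b_n\mid n\geq n_0,\ b_n\in V\}$ does not depend on $n_0$ when $n_0$ is large. The $b_n$ are distinct because $b_0$ has a pole. So every component of $Y$ has positive dimension, and is periodic by the first part. Choose $k\geq1$ with $f^k(Y)\subseteq Y$. Then $b_{n+k}\in Y$ implies $b_n\in Y$. In each residue class modulo $k$, the set of $n$ with $b_n\in Y$ is therefore finite or the whole class. For $n\geq n_0$, the conditions $b_n\in V$ and $b_n\in Y$ are equivalent.
\qed

\subsection{Proof of Corollary \ref{corgeneric}}
Let $V$ be a component of positive dimension of the closure of an infinite subset of $O^-(x)$. Then $x\in f^n(V)$ for infinitely many $n$. In case (b) of Theorem \ref{thmmain}, let $Y$ be the closure of $\bigcup_{b\in B}W_b$. It is periodic, it contains $f^m(V)$, and $Y\neq\P^N$ by assumption. So $x$ lies in a proper periodic subvariety, which is impossible. In case (a), $x$ lies in a periodic subvariety of dimension $\dim V$. Hence $V=\P^N$.
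\qed

\section{Appendix}

We show that alternative (b) is needed in Theorem \ref{thmmain}. The example is a cone over Ghioca's example in \cite{Xie18}, which is modeled on \cite{GTZ}.

Let $K=\Q(i)$, and let $E$ be an elliptic curve over $K$ with complex multiplication by $\mathbb Z[i]$. The endomorphisms $10$ and $6+8i$ induce Latt\`es maps $g_1,g_2$ of degree $100$ on $\P^1=E/\{\pm1\}$. Let $G_1,G_2:\A^2\to\A^2$ be homogeneous lifts. Then
$$f(u,w)=(G_1(u),G_2(w))$$
is a regular polynomial endomorphism of $\A^4$. Let $V$ be the closure of the cone $\{u_1w_2=u_2w_1\}$, which lies over the diagonal of $\P^1\times\P^1$. Since $(6+8i)/10$ is not a root of unity, the diagonal is not preperiodic under $g_1\times g_2$. So $V$ is not preperiodic.

Let $v\nmid10$ be a place at which all these data have good reduction. Let $o\in\P^1(K)$ be the image of the origin of $E$. Choose a vector $u\in K^2$ which represents $o$ and is not $v$-integral, and put $x=(u,u)$.

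\emph{The point $x$ has a good pole at $v$.} Every point of $O^-(\bar x)$ has the form $[u':w']$ with $u',w'\neq0$. The reduction of $f_\infty$ is \'etale there unless $[u']$ is critical for $g_1$ or $[w']$ is critical for $g_2$. The iterates of $g_1$ and $g_2$ have local degree at most $2$ everywhere, also modulo $v$. So each of these two events occurs at most once along an orbit, and Definition \ref{defgood} holds with $M=2$.

\emph{The set $V\cap O^-(x)$ is dense in $V$.} Let $z\in\P^1$ be the image of a point of $E$ killed by $2^j$, and let $\ell_z\subseteq\A^2$ be the corresponding line. For $n\geq j$ we have $g_1^n(z)=g_2^n(z)=o$. So $f^{-n}(x)$ meets the plane $\ell_z\times\ell_z\subseteq V$ in a grid of size $100^n\times100^n$. As $n$ grows, these grids are Zariski dense in the plane. There are infinitely many such planes, so their union is dense in the threefold $V$.

\end{document}
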